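\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
{\theorembodyfont{\upshape}\newtheorem{remark}[lemma]{Remark}}

\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\alp}{\alpha}
\newcommand{\bet}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Nhd}{{\rm Nhd}}
\newcommand{\dist}{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\Arg}{{\rm Arg}\,}
\newcommand{\Proof}{\noindent\underbar{Proof}{\hskip 0.1in}}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\title{A SHORT PROOF OF REDPARTH'S THEOREM ON PIECEWISE LINEAR
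COMPLEX POTENTIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Redparth's theorem states that, in the semi-classical limit, the
eigenvalues of a Schr\"odinger operator with a piecewise linear
complex potential can accumulate only on a union of Y-shaped sets,
one for each piece. We give a short, self-contained proof which uses
neither special functions nor determinants. It treats any number of
pieces at once, whether they meet in jumps or in corners.

\par
keywords: non-self-adjoint operator, semi-classical limit, Stokes'
lines, progressive path, Riccati equation.
\end{abstract}


\section{Introduction}\label{int}

This note is prompted by the paper of Redparth \cite{Red}, whose
leading example is the Dirichlet operator
\begin{equation}\label{jumpop}
H_{\del,h}:=-h^2\frac{\rmd^2}{\rmd x^2}+i(x+\del\,{\rm sgn}\,x)
\qquad\mbox{on }L^2(-1,1).
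\end{equation}
For $\del=0$ this is a standard model for the Orr--Sommerfeld
problem. Shkalikov \cite{Shk97} showed that its eigenvalues gather on
a Y-shaped set as $h\to0$; see \cite{Shk04} for the history. Redparth
found that any jump $\del>0$ replaces this set by two smaller ones.
The main theorem of \cite{Red}, which is Theorem \ref{main} below,
confines the limiting spectrum for an arbitrary piecewise linear
potential to a union of such sets.

The proof in \cite{Red} selects two Airy functions on each of the $n$
pieces, compares their sizes sector by sector, and expands a
$2n\times2n$ characteristic determinant; it is written out for $n=3$.
The closest later work is that of Nedelec \cite{Ned}, who showed for
an analytic potential with one added jump that the limiting spectrum
omits every point admitting `progressive' paths. Her proof uses exact
WKB series and a $4\times4$ determinant. She also observes that, when
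there is no jump, such a path makes the deformed operator elliptic.
Shkalikov and Tumanov \cite{ShT} treat polynomial potentials by means
of WKB solutions in canonical domains and a determinant.

We too use progressive paths, which are classical
\cite[Chapter 6]{Olver}, together with the first two terms of the
usual WKB solution of the Riccati equation. The simplification is that
we construct no solutions, and estimate the eigenfunction $f$ itself.
We look at the end-point of a piece at which $\abs{f}+h\abs{f'}$ is
largest, much as in the proof of Gershgorin's circle theorem. The
pieces on either side each determine $hf'/f$ at that point up to
$O(h^2)$. The two values can agree only if $V$ and $V'$ are both
continuous there, and this is what the hypothesis of the theorem
forbids. No result from the works cited is used in the proof.

Section \ref{s1} fixes the notation. In Section \ref{s2} we define the
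Y-shaped sets and find a progressive path for each point outside them.
The estimate along the path and the theorem are proved in Section
\ref{s3}.


\section{The Eigenvalue Problem}\label{s1}

Let $-1=x_0<x_1<\dots<x_n=1$, and let
\[
V(x)=V_j(x):=m_jx+l_j\qquad\mbox{for }x_{j-1}<x<x_j,
\]
where the $m_j$ and $l_j$ are complex numbers. We call the points
$x_j$ nodes. For $h>0$ put
\[
H_hf:=-h^2f''+Vf,
\]
on the domain of those $f\in C^1[-1,1]$ with $f''\in L^2(-1,1)$ and
$f(\pm1)=0$. As a bounded perturbation of a multiple of the Dirichlet
Laplacian, $H_h$ has compact resolvent, so its spectrum consists of
eigenvalues. On the $j$th piece an eigenfunction solves
$h^2f''=(V_j-\lam)f$. All solutions of this equation are entire, so we
may follow the solution from $x_{j-1}$ to $x_j$ along any path in $\C$.

We write $\Nhd(T;\eps):=\{z:\dist(z,T)<\eps\}$. Arguments and powers
take their principal values unless we say otherwise.


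\section{Progressive paths and Stokes' lines}\label{s2}

We first recall the sets $Y(\alp,\bet)=Y(\bet,\alp)$ of \cite{Red}. If
$\Im\alp=\Im\bet$, then $Y(\alp,\bet)$ is the half-line
$[\alp,\bet]+[0,\infty)$; we include here the case $\alp=\bet$.
Otherwise label the points so that $\theta:=\Arg(\bet-\alp)$ lies in
$(0,\pi)$. The rays
\begin{equation}\label{rays}
R_\alp:=\alp+\rme^{2\theta i/3}[0,\infty),\qquad
R_\bet:=\bet+\rme^{2(\theta-\pi)i/3}[0,\infty)
\end{equation}
meet at a point $\Gamma$. Let $K$ be the closed sector of angle
$2\pi/3$, with vertex $0$, spanned by their directions. For
$\lam\in\C$ put
\[
A:=\rme^{-2\theta i/3}(\alp-\lam),\qquad
B:=\rme^{-2\theta i/3}(\bet-\lam).
\]
Then $Y(\alp,\bet)$ consists of the segments $[\alp,\Gamma]$ and
$[\bet,\Gamma]$ and the infinite arm
\begin{equation}\label{arm}
\{\lam\in\Gamma+K:\Re A^{3/2}=\Re B^{3/2}\}.
\end{equation}
Remark \ref{curve} below checks that this agrees with the description
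in \cite{Red}.

The Stokes' lines are the three rays from $0$ with arguments $\pm\pi/3$
and $\pi$. They divide the plane into the closed sectors
\[
S_k:=\{r\rme^{\phi i}:r\geq0,\ \abs{\phi-2k\pi/3}\leq\pi/3\},
\qquad k=-1,0,1.
\]
The following facts can be read off from the definitions.
\begin{itemize}
\item[(a)] $d:=B-A$ has argument $\theta/3\in(0,\pi/3)$. Thus $d$ is
interior to $S_0$, and $-d$ is interior to $S_{-1}$.
\item[(b)] $\lam\in R_\alp$ if and only if $A\in(-\infty,0]$, and
$\lam\in R_\bet$ if and only if $B\in\rme^{\pi i/3}[0,\infty)$.
\item[(c)] $A$ and $B$ both lie in $S_1$ if and only if
$\lam\in(\alp+K)\cap(\bet+K)=\Gamma+K$.
\end{itemize}

Given $V(x)=mx+l$ and $\lam\in\C$, we call a smooth path
$\gam:[0,1]\to\C$ \emph{progressive} if
\begin{equation}\label{prog}
(V(\gam(t))-\lam)\,\dot\gam(t)^2\notin(-\infty,0]
\qquad\mbox{for }0\leq t\leq1.
\end{equation}
This property does not depend on the direction of travel.

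\begin{lemma}\label{path}
Let $V(x)=mx+l$, and let $a$ and $b$ be distinct real numbers. If
$\lam\notin Y(V(a),V(b))$, then there is a progressive path from $a$
to $b$.
\end{lemma}
\Proof If $m$ is real, the hypothesis says that the straight segment
is progressive. Otherwise we may assume that $\alp:=V(a)$ and
$\bet:=V(b)$ are labelled as above. The affine map
$x\mapsto z:=\rme^{-2\theta i/3}(V(x)-\lam)$ takes $a$ and $b$ to $A$
and $B$, which are non-zero because $\lam\neq\alp,\bet$. Since
$m^2=\abs{m}^2\rme^{2\theta i}$, along any path we have
\[
z\dot z^2=\abs{m}^2(V-\lam)\dot\gam^2.
\]
We therefore need a path from $A$ to $B$ on which
$z\dot z^2\notin(-\infty,0]$. If the path avoids $0$ and $\zeta$ is a
continuous branch of $z^{3/2}$ on it, then
$\dot\zeta^2=\frac94z\dot z^2$, so the condition is simply
$\Re\dot\zeta\neq0$.

\emph{Case 1: $A$ and $B$ both lie in $S_0$, or both in $S_{-1}$.}
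Take the segment $[A,B]$, which stays in the sector and misses its
vertex. On it $z$ has an argument in $[-\pi,\pi/3]$, while
$\dot z^2=d^2$ has argument in $(0,2\pi/3)$. The sum lies in
$(-\pi,\pi)$, as required.

\emph{Case 2: $A$ and $B$ both lie in $S_1$.} The map $\zeta=z^{3/2}$
takes $S_1$ bijectively to the closed left half-plane. By (c) and
(\ref{arm}), the images of $A$ and $B$ have different real parts. The
segment joining these images therefore misses $0$, and its preimage is
the path we need.

\emph{Case 3: no sector contains both $A$ and $B$.} Suppose that $A$
lies on a Stokes' line $L$. Then $B$ lies in the sector bisected by
$-L$, and hence so does $d=B+(-A)$. By (a) that sector is $S_0$, so
$L=(-\infty,0]$, and $\lam\in R_\alp$ by (b). By (c), $\lam$ is not
beyond $\Gamma$. Thus $\lam\in[\alp,\Gamma]$, contrary to hypothesis.
In the same way, if $B$ lies on $L$, then $-d$ lies in the sector
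bisected by $-L$, that sector is $S_{-1}$, and we get
$\lam\in[\bet,\Gamma]$.

So $A$ and $B$ are interior to two different sectors. A branch $\zeta$
of $z^{3/2}$ maps the interior of the union of these sectors
conformally onto the plane cut along one half of the imaginary axis,
and it sends $A$ and $B$ to opposite sides of that axis. Join their
images by the graph of a smooth function of $\Re\zeta$ which crosses
the axis in its uncut half, and take the preimage. \qed

\begin{remark}\label{curve}
In \cite{Red} the infinite arm is the curve of solutions of
$\Re A^{3/2}=\Re B^{3/2}$ which runs from $\Gamma$ to infinity in
$\Gamma+K$. The set (\ref{arm}) contains nothing else. Indeed,
$(\Gamma+K)\setminus\{\Gamma\}$ is swept out by segments parallel to
$[\alp,\bet]$, and $\Re(B^{3/2}-A^{3/2})$ is negative at the end on
$R_\alp$ and positive at the end on $R_\bet$. It is strictly monotone
in between, since translating $A$ and $B$ by $sd$ changes it at the
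rate
\[
\tfrac32\,\Re\frac{d^2}{A^{1/2}+B^{1/2}}>0
\]
(the denominator has argument in $[\pi/6,\pi/2]$). So each segment
carries exactly one zero, and these zeros form a single curve. The
formulae given in \cite{Red} for $-\pi<\theta<0$ yield the same set as
ours after $\alp$ and $\bet$ are exchanged: the rays are the same, and
the rotation taking $S_1$ to $S_{-1}$ preserves $\Re z^{3/2}$.
\end{remark}


\section{The Semi-Classical Limit}\label{s3}

All the analysis is contained in the following estimate for a single
piece.

\begin{proposition}\label{est}
Let $V(x)=mx+l$, let $a<b$, and let $\lam_0\notin Y(V(a),V(b))$.
Suppose that $h^2f''=(V-\lam)f$, and that $\abs{f}+h\abs{f'}\leq1$ at
both $a$ and $b$. If $h$ and $\abs{\lam-\lam_0}$ are small enough,
then at each of the points $x=a$ and $x=b$ we have
\begin{equation}\label{robin}
hf'(x)=\Big(p-\frac{hm}{4p^2}\Big)f(x)+O(h^2),
\end{equation}
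where $p$ is one of the square roots of $V(x)-\lam$. The estimate is
uniform in $f$ and $\lam$.
\end{proposition}
\Proof Put $q:=V-\lam$, and let $\gam$ be the path given by Lemma
\ref{path} for $\lam_0$. We regard all functions as functions of $t$
along $\gam$, so that a prime means $\dot\gam^{-1}\rmd/\rmd t$. The
letters $c$ and $C$ denote positive constants independent of $f$,
$\lam$ and $h$.

For $\lam$ near $\lam_0$, the values of $q\dot\gam^2$ stay in a fixed
compact subset of $\C\setminus(-\infty,0]$. Hence
$p:=(q\dot\gam^2)^{1/2}/\dot\gam$ is a smooth square root of $q$, both
$p$ and $1/p$ are bounded, and $\Re(p\dot\gam)\geq2c$. Define
\[
w_\pm:=\pm p-\frac{hm}{4q},\qquad g_\pm:=hf'-w_\pm f.
\]
Using $q'=m$ and $p'=m/(2p)$, we find that
$hw_\pm'+w_\pm^2=q+5h^2m^2/(16q^2)$. Together with $h^2f''=qf$, this
gives
\begin{equation}\label{first}
hg_\pm'=-w_\pm g_\pm-\frac{5h^2m^2}{16q^2}\,f.
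\end{equation}

Let $F$ be the maximum of $\abs{f}$ on $\gam$. The values $g_+(0)$ and
$g_-(1)$ are bounded by hypothesis, and $\pm\Re(w_\pm\dot\gam)\geq c$
for small $h$. Solve (\ref{first}) by an integrating factor, forwards
from $t=0$ for $g_+$ and backwards from $t=1$ for $g_-$. In each case
the kernel is at most $h^{-1}\rme^{-c\abs{t-s}/h}$ in modulus, and so
has bounded integral. Therefore
\begin{equation}\label{decay}
\abs{g_+(t)}\leq C\rme^{-ct/h}+Ch^2F,\qquad
\abs{g_-(t)}\leq C\rme^{-c(1-t)/h}+Ch^2F.
\end{equation}
Since $2pf=g_--g_+$, it follows that $F\leq C(1+h^2F)$, so $F$ is
bounded for small $h$. Now (\ref{decay}) gives $g_+(1)=O(h^2)$ and
$g_-(0)=O(h^2)$. These are (\ref{robin}) at $b$ and at $a$. \qed

We can now prove the theorem of \cite{Red}.

\begin{theorem}\label{main}
Let $H_h$ be as in Section \ref{s1}. Suppose that $m_j\neq m_{j+1}$
whenever $1\leq j<n$ and $V_j(x_j)=V_{j+1}(x_j)$, and put
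\[
T:=\bigcup_{j=1}^nY(V_j(x_{j-1}),V_j(x_j)).
\]
Then for every $\eps>0$ and $N\in\Z^+$ the inclusion
\[
\Spec(H_h)\cap\{z:\abs{z}\leq N\}\subset\Nhd(T;\eps)
\]
holds once $h$ is sufficiently small.
\end{theorem}
\Proof If not, then along some sequence $h\to0$ there are eigenvalues
$\lam$ with $\abs{\lam}\leq N$ and $\dist(\lam,T)\geq\eps$. An
eigenfunction $f$ cannot vanish together with $f'$ at a node, so we
may normalise it by
\[
\max_{0\leq j\leq n}\big(\abs{f(x_j)}+h\abs{f'(x_j)}\big)=1.
\]
Passing to a subsequence, we may assume that $\lam\to\lam_0\notin T$
and that the maximum is always attained at the same node $x_j$.
Proposition \ref{est} then applies on every piece. The roots $p$ which
occur are bounded, and satisfy $\abs{p}^2\geq\eps$ because $T$
contains the end values of each $V_k$.

Applying (\ref{robin}) on a piece adjacent to $x_j$ gives
\[
1=\abs{f(x_j)}+h\abs{f'(x_j)}\leq C\abs{f(x_j)}+O(h^2),
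\]
so $f(x_j)$ is bounded away from $0$. The boundary conditions then
force $0<j<n$. We may therefore apply (\ref{robin}) on both sides of
$x_j$ and divide by $f(x_j)$, obtaining
\begin{equation}\label{match}
p-\frac{hm_j}{4p^2}=r-\frac{hm_{j+1}}{4r^2}+O(h^2),
\end{equation}
where $p^2=V_j(x_j)-\lam$ and $r^2=V_{j+1}(x_j)-\lam$.

In particular $p-r=O(h)$. The constant
$V_j(x_j)-V_{j+1}(x_j)=p^2-r^2$ is thus $O(h)$, and so is zero. Hence
$p=\pm r$, and for small $h$ the sign is $+$, because
$\abs{p}^2\geq\eps$. But then (\ref{match}) reads
$m_j-m_{j+1}=O(h)$, so that $m_j=m_{j+1}$. This contradicts the
hypothesis. \qed

\begin{remark}
The term of order $h$ in (\ref{robin}) is needed. In the preprint
version of \cite{Red}, corners are handled at leading order, on the
ground that the two roots in (\ref{match}) can be given opposite
signs. The signs are not free, however. Take $V=ix$ for $x<0$ and
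$V=x$ for $x>0$, and $\lam=\rho-i/4$ with $\rho$ large. On the left
piece the condition $\Re\int p\,\rmd x>0$ selects the root
$-i(\lam-ix)^{1/2}$, while the right piece gives
$r=-(-\lam)^{1/2}$. At $x=0$ both equal $-i\lam^{1/2}$, and only the
term of order $h$ detects the corner.
\end{remark}

\begin{remark}
Linearity is needed only for Lemma \ref{path}. If $V$ is analytic and
$m$ is replaced by $V'$, then (\ref{first}) holds with
$5V'^2/(16q^2)-V''/(4q)$ in place of $5m^2/(16q^2)$, and the rest of
the argument is unchanged. Suppose, then, that each $V_j$ is analytic
on a simply connected domain containing $[x_{j-1},x_j]$, and that $V$
or $V'$ jumps at every interior node. If each domain contains a path
from $x_{j-1}$ to $x_j$ which is progressive for $\lam_0$, then
$\lam_0$ is not a limit of eigenvalues as $h\to0$. For a single jump
this is the criterion of \cite{Ned}.
\end{remark}

Finally we recover the statement of \cite{Red} about the operator
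(\ref{jumpop}).

\begin{corollary}
Let $\del>0$ and $\Gamma_\pm:=1/(2\sqrt3)\pm i(\del+1/2)$. As $h\to0$,
every finite limit of eigenvalues of $H_{\del,h}$ lies in one of the
two sets
\[
[\pm i\del,\Gamma_\pm]\cup[\pm i(1+\del),\Gamma_\pm]
\cup\big(\Gamma_\pm+[0,\infty)\big).
\]
\end{corollary}
\Proof Both pieces have $\theta=\pi/2$, and their rays (\ref{rays})
meet at $\Gamma_\pm$. On the horizontal half-line from $\Gamma_\pm$
the numbers $A^{3/2}$ and $B^{3/2}$ are complex conjugates, so by
Remark \ref{curve} this half-line is the infinite arm. Now apply
Theorem \ref{main}. \qed


\end{document}
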